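\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~\ref{thm:A}}
\newtheorem*{theoremB}{Theorem~\ref{thm:B}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\DC}{\boldsymbol{\Sigma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CFK}{\widehat{CFK}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Kh}{\widetilde{Kh}}

\title[Colored Khovanov homology and knot Floer homology]
{On Colored Khovanov Homology and Knot Floer Homology, Without Sutures}
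\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigsby and Wehrli constructed a spectral sequence from the reduced
$n$--colored Khovanov homology of a knot to a knot Floer homology group. We
give a short proof of their theorem that uses no sutured Floer homology. The
spectral sequence comes from a subcomplex of the Ozsv\'ath--Szab\'o complex of
the closed cable, and its limit is computed by cancelling one bigon.
\end{abstract}
\maketitle

\section{Introduction}

Khovanov homology is combinatorial and Heegaard Floer homology counts
holomorphic curves, but branched double covers tie the two together. The
prototype is due to Ozsv\'ath and Szab\'o.

\begin{theorem}[{\cite[Theorem 1.1]{OS3}}]\label{thm:OS}
The reduced Khovanov homology of the mirror of a link $L\subset S^3$ is the
$E^2$ term of a spectral sequence converging to $\HF(\DC(S^3,L))$.
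\end{theorem}

Here $\DC(X,L)$ is the double cover of $X$ branched along $L$. For an oriented
knot $K\subset S^3$ we write $\overline K$ for its mirror, $K^r$ for its
reverse, $\widetilde K$ for its lift to $\DC(S^3,K)$, and $\Kh_n(K)$ for
Khovanov's categorification \cite{Kh} of its reduced $n$--colored Jones
polynomial. Coefficients are always in $\Z_2$. Our purpose is to reprove the
following generalization, from which Grigsby and Wehrli deduced that $\Kh_n$
detects the unknot for $n>1$.

\begin{theorem}[Grigsby--Wehrli \cite{GW1}]\label{thm:main}
For every oriented knot $K\subset S^3$ and every $n\geq1$, some spectral
sequence has $E^2\cong\Kh_n(\overline K)$ and
\[
E^\infty\cong HF_n(K):=
\begin{cases}
\HF(\DC(S^3,K)) & n=1,\\
\HFK(\DC(S^3,K),\widetilde K) & n\geq 3\text{ odd},\\
\HFK(S^3,K\#K^r) & n\text{ even}.
\end{cases}
\]
\end{theorem}

We know of two earlier routes to this result. The original one rebuilds the
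proof of Theorem \ref{thm:OS} for sutured manifolds, including polygon counts,
Spin$^c$ structures, the $H_1$--action and its naturality. The second starts
from Roberts' spectral sequence for annular links \cite{Ro}, which Grigsby and
Wehrli showed to contain theirs as a summand \cite{GW2}. Either way, the limit
is identified by Juh\'asz's surface decomposition theorem \cite{J2}, whose
proof uses nice diagrams.

The argument below needs none of this. We close up the cable, lift its axis to
a knot $B$, and choose a Heegaard surface that contains a genus $g$ Seifert
surface $F$ of $B$. The generators with $2g$ coordinates in $F$ span a subspace
$G$, and three observations finish the proof.
\begin{enumerate}
\item Every polygon map preserves $G$. The identities proved by Ozsv\'ath and
Szab\'o therefore restrict to $G$ and need not be proved again.
\item At each vertex of the cube of resolutions, $H_*(G)$ injects into $\HF$.
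The edge maps are therefore inherited too, and we compute none of them.
\item For a cable, two finger moves split $G$ into a knot Floer complex and
the cone of an isomorphism.
\end{enumerate}
Apart from the construction in \cite{OS3}, we use only the standard facts
listed in Section \ref{sec:background}. The first two observations yield one
half of Theorem \ref{thm:main}, and the third yields the other.

\begin{theoremA}
Let $T$ be a tangle with $2g+1$ endpoints at each end, and let $Y$ be the
branched double cover of its closure. There is a spectral sequence from the
Khovanov homology $V(T)$ to $\HFK(Y,B,[F],-g)$.
\end{theoremA}

\begin{theoremB}
Let $T$ be the $n$--cable of $K$ cut open at a point, with a vertical strand
added if $n$ is even. Then $\HFK(Y,B,[F],-g)\cong HF_n(K)$.
\end{theoremB}

Several ideas are borrowed. Filtering the Ozsv\'ath--Szab\'o complex by the
lifted axis is due to Roberts \cite{Ro}, and \cite{GW2} indicates where in that
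filtration to look. Our diagrams are variants of the open book diagrams of
Honda--Kazez--Mati\'c \cite{HKM} and Baldwin--Vela-Vick \cite{BVV}; compare
Lemma \ref{lem:alex} with the grading formula in \cite{BVV}. We achieve
admissibility by finger moves, much as in \cite{J1}. The description of the
branched cover of a cable in Section \ref{sec:limit} is the one in \cite{GW1}.
The bigon argument there is an elementary substitute for a special case of the
product annulus theorems of Ni \cite{Ni} and Juh\'asz \cite{J2}.

Section \ref{sec:background} collects background, and Section
\ref{sec:adapted} defines $G$. Sections \ref{sec:surgeries}, \ref{sec:kh} and
\ref{sec:limit} carry out steps (1), (2) and (3), respectively.

\section{Floer Homology Background: Notation and Standard Facts}
\label{sec:background}

All Floer groups are summed over Spin$^c$ structures. A \emph{region} of a
Heegaard diagram is a component of the complement of the curves, and a
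\emph{domain} is an integer combination of regions. We count only polygons
with multiplicity $n_w=0$ at the basepoint $w$. A domain is \emph{periodic} if
$n_w=0$ and its boundary is a combination of whole curves. A diagram is
\emph{admissible} if it has no nonzero, nonnegative periodic domain.

\subsection{Positivity and locality}\label{sec:local}
Holomorphic polygons have nonnegative domains \cite{OS1}. In the cylindrical
model \cite{Li}, each component of a holomorphic curve is a trivial strip or
projects into the support of the domain. So, for matching almost complex
structures, the count depends only on the diagram near that support. A bigon
region is counted once. A sum of two nonzero domains with disjoint supports
does not contribute to the differential, as its two parts can be translated
independently.

\subsection{Knot Floer homology}\label{sec:hfk}
Let $B\subset Y$ be a knot with Seifert surface $F$, given by an admissible
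diagram with basepoints $w,z$. The Alexander grading $A$ filters $\CF(Y)$ and
satisfies $A(\x)-A(\y)=n_z(\phi)-n_w(\phi)$ for $\phi\in\pi_2(\x,\y)$. The
homology groups $\HFK(Y,B,[F],i)$ of the graded pieces are invariants
\cite{OS2}. We use four facts about them.
\begin{itemize}
\item[(K1)] They vanish if $|i|$ exceeds the genus of some Seifert surface in
the class $[F]$ \cite[Theorem 5.1]{OS2}.
\item[(K2)] $\HFK$ of a connected sum is the Alexander-graded tensor product
of the groups of the summands \cite[Theorem 7.1]{OS2}.
\item[(K3)] The Borromean knot, which is the binding of the genus one open
book with trivial monodromy, has ranks $1,2,1$ in gradings $-1,0,1$
\cite[Proposition 9.2]{OS2}.
\item[(K4)] Suppose that a longitude of $B$ is drawn on the Heegaard surface as
two arcs joining $w$ to $z$, one missing $\ba$ and one missing $\bb$, and that
it bounds a $2$--chain $\mathcal P$ representing $[F]$. Then
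\[
2A(\x)=\widehat\chi(\mathcal P)+2n_\x(\mathcal P)-n_w(\mathcal P)
-n_z(\mathcal P),
\]
where $\widehat\chi$ is the Euler measure and the multiplicities are local
averages \cite[Proposition 1.3]{HL}.
\end{itemize}

\subsection{The $H_1$--action}\label{sec:action}
A loop $\zeta$ on the Heegaard surface acts on $\HF(Y)$. The action counts the
same disks $\phi$ as the differential, each weighted by the intersection
number of $\zeta$ with the $\alpha$--part of $\partial\phi$
\cite[Section 4.2.5]{OS1}, \cite{HN}.

\section{Adapted Heegaard Diagrams and Polygons}\label{sec:adapted}

Let $F$ be an oriented genus $g$ surface with connected boundary $B$ in a
closed, oriented $3$--manifold $Y$. Cutting along $F$ gives a manifold $W$
bounded by two copies $F_\pm$ of $F$. A \emph{relative diagram}
$(S,\ba^\circ,\bb^\circ)$ is a Heegaard splitting of $W$. That is, $S$ has
boundary $B$ and cuts $W$ into two pieces, obtained from collars of $F_-$ and
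$F_+$ by attaching $1$--handles with belt circles $\ba^\circ$ and $\bb^\circ$.
Both pieces are handlebodies, so $\Sigma=F\cup S$ is a Heegaard surface for
$Y$.

Draw $F$ as a rectangle with $2g$ bands attached to its top side, and let $e$
be its bottom side. Let $b_1,\dots,b_{2g}$ be the cocores of the bands. Let
$a_1,\dots,a_{2g}$ be their cores, extended straight down to $e$. Each family
cuts $F$ into a disk, and $|a_i\cap b_k|=\delta_{ik}$. The product disks
$a_i\times I$ and $b_i\times I$ in the two collars, moved off the feet of the
handles, are bounded by curves $\alpha_i,\beta_i\subset\Sigma$ that meet $F$ in
$a_i,b_i$. Add these curves to $\ba^\circ,\bb^\circ$ to get $\ba,\bb$, and put
$w$ and $z$ at the ends of $e$. Since $e$ misses $\bb$ and $B\setminus e$
misses $\ba$, the result is a doubly pointed diagram for $(Y,B)$.

Call an $\alpha$--curve \emph{exposed} if both of its sides border the region
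of $w$. Any set of $\alpha$--curves can be exposed without moving the other
curves. Indeed, $S\setminus\ba$ is connected, being a disk with holes. We may
therefore join $w$ to both sides of each chosen curve by arcs in
$S\setminus\ba$ that are disjoint except at $w$, and push fingers along these
arcs almost to $w$.

If $n_w(\phi)=0$ and $\partial\phi$ covers an exposed curve with constant
coefficient $c$, then $\phi$ takes both of the values $c$ and $-c$. Hence
\begin{equation}\label{eq:exposed}
\phi\geq0\quad\Longrightarrow\quad c=0 .
\end{equation}

\begin{definition}
A diagram built as above is \emph{adapted} if $\alpha_1,\dots,\alpha_{2g}$ are
exposed. Let $j(\x)\le 2g$ be the number of coordinates of a generator $\x$
that lie in $F$. We call $\x$ \emph{extremal} if $j(\x)=2g$, and write
$G\subset\CF(Y)$ for the span of the extremal generators.
\end{definition}

An extremal generator consists of the points $a_i\cap b_i$ together with a
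generator of the relative diagram.

\begin{lemma}\label{lem:polygon}
Let $\be^0,\dots,\be^k$ be sets of attaching curves on $\Sigma$, each meeting
$F$ in a parallel copy of the arcs $b_i$. Let $\psi$ be a polygon in
$(\Sigma,\ba,\be^0,\dots,\be^k)$ whose $\alpha$--edge runs from $\x$ to $\y$.
For a suitable naming of the ends of $e$, the same for all polygons,
\begin{equation}\label{eq:j}
j(\y)-j(\x)=n_z(\psi)-n_w(\psi).
\end{equation}
Consequently, every map that counts holomorphic polygons with $n_w=0$ takes
$G$ to $G$.
\end{lemma}

\begin{proof}
The $\alpha$--part of $\partial\psi$ is a $1$--chain from $\x$ to $\y$, so it
enters $F$ algebraically $j(\y)-j(\x)$ times. It crosses $B$ only along $e$,
and no other part of $\partial\psi$ meets $e$. This count is therefore the
change in the multiplicity of $\psi$ from one end of $e$ to the other. The
last claim holds because $n_z(\psi)\geq0$ for a holomorphic polygon.
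\end{proof}

\begin{lemma}\label{lem:alex}
In an admissible adapted diagram $A=g-j$. Thus
$H_*(G)\cong\HFK(Y,B,[F],-g)$.
\end{lemma}

\begin{proof}
Apply (K4) to the subsurface $F\subset\Sigma$, suitably oriented. This gives
$2A=\pm\bigl((1-2g)+2j-\frac12-\frac12\bigr)=\pm2(j-g)$. Comparison with
\eqref{eq:j} fixes the sign. So $G$ is the lowest level of the Alexander
filtration.
\end{proof}

\begin{lemma}\label{lem:support}
In an adapted diagram, let $\phi\geq0$ be a domain with $n_w(\phi)=0$ that is
periodic or joins two extremal generators. Then $\phi$ vanishes on $F$, and
$\partial\phi\subset\ba^\circ\cup\bb^\circ$.
\end{lemma}

\begin{proof}
The domain has no corner on $\alpha_i$ or $\beta_i$ for $i\le2g$, so each of
these curves has a constant coefficient in $\partial\phi$. The coefficients of
the $\alpha_i$ vanish by \eqref{eq:exposed}. So $\phi$ is constant on the
connected set $F\setminus\bigcup b_i$, which contains $w$. Thus $\phi$ vanishes
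on $F$, and the coefficients of the $\beta_i$ vanish too.
\end{proof}

\section{Link Surgeries Spectral Sequence}\label{sec:surgeries}

Let $N_1,\dots,N_\ell\subset Y\setminus F$ be neighborhoods of the components
of a framed link. For $v\in\{0,1,\infty\}^\ell$, let $Y_v$ be the result of
surgery with coefficients $v$. It still contains $F$.

To choose a relative diagram, tube the $N_i$ to a collar of $F_+$, and add
$1$--handles until the complement is a compression body. The meridians of the
$N_i$ are then curves of $\bb^\circ$. They lie in disjoint punctured tori in
$S$ that miss the other $\beta$--curves. Replacing these meridians by the
slopes $v_i$ gives attaching curves $\be(v)$ for $Y_v$. As in
\cite[Section 4]{OS3}, we use small Hamiltonian translates for repeated curves,
and position the $\eta$--curves so that they alone bound no nonzero,
nonnegative periodic domain. Finally, we expose \emph{all} of the
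$\alpha$--curves. By \eqref{eq:exposed} the multi-diagram is admissible, and
each $(\Sigma,\ba,\be(v))$ is adapted. Write $G_v\subset\CF(Y_v)$ for its
extremal subcomplex.

After forgetting $z$, this is an ordinary pointed multi-diagram for a framed
link in a closed manifold. We quote three facts from \cite[Section 4]{OS3}.
Every polygon in them has $n_w=0$ and has the top-degree generator at each
corner between two sets of $\eta$--curves.
\begin{itemize}
\item[(S1)] \cite[Proposition 4.6]{OS3}. The space $\bigoplus_v\CF(Y_v)$ is a
complex. Its differential counts polygons in
$(\Sigma,\ba,\be(v^0),\dots,\be(v^k))$, for all $k\geq0$ and all sequences in
which each step changes one coordinate from $0$ to $1$ or from $1$ to $\infty$.

\item[(S2)] \cite[proof of Theorem 4.7]{OS3}. Fix all coordinates of $v$ but
one, and let $\be^0,\be^1,\be^2$ correspond to the values $0,1,\infty$ of the
remaining one. Extend this sequence so that $\be^{i+3}$ is a sufficiently
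small translate of $\be^i$, and put $C_i=\CF(\Sigma,\ba,\be^i)$. Triangles,
rectangles and pentagons define a chain map $f_i\colon C_i\to C_{i+1}$ and maps
$h_i\colon C_i\to C_{i+2}$ and $\rho_i\colon C_i\to C_{i+3}$, with
\begin{align*}
f_{i+1}f_i&=\partial h_i+h_i\partial,\\
f_{i+2}h_i+h_{i+1}f_i&=\theta_i+\partial\rho_i+\rho_i\partial .
\end{align*}
Here $\theta_i$ counts triangles in $(\Sigma,\ba,\be^i,\be^{i+3})$. It is an
isomorphism of complexes, with the nearest point map as its leading term (see
\cite[Section 9]{OS1} or \cite[Proposition 11.1]{HHSZ}).

\item[(S3)] \cite[Lemma 4.4 and its proof]{OS3}. Whenever complexes $C_i$ and
maps satisfy these two identities with each $\theta_i$ a quasi-isomorphism, the
complex $C_0\oplus C_1\oplus C_2$ with differential $\partial+f_0+f_1+h_0$ is
acyclic.
\end{itemize}

\begin{proposition}\label{prop:surgeries}
There is a spectral sequence with $E^1=\bigoplus_{v\in\{0,1\}^\ell}H_*(G_v)$
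that converges to $\HFK(Y,B,[F],-g)$. The inclusions $G_v\subset\CF(Y_v)$
induce a chain map from $(E^1,d^1)$ to the complex
$\bigoplus_{v\in\{0,1\}^\ell}\HF(Y_v)$ whose differential counts triangles.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:polygon}, $\bigoplus_vG_v$ is a subcomplex of the complex in
(S1), and all of the maps in (S2) restrict to the extremal subcomplexes. The
restriction of $\theta_i$ is injective. Its source and target have the same
dimension, since the nearest point bijection preserves $j$, so it is an
isomorphism. By (S3), each three-term complex obtained from $\bigoplus_vG_v$ by
fixing all coordinates but one is acyclic.

Let $\mathcal G^m$ be the subquotient of $\bigoplus_vG_v$ indexed by
$\{0,1\}^m\times\{\infty\}^{\ell-m}$. The subquotient indexed by
$\{0,1\}^{m-1}\times\{0,1,\infty\}\times\{\infty\}^{\ell-m}$ contains
$\mathcal G^{m-1}$ with quotient $\mathcal G^m$. It is acyclic, because
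filtering it by the sum of the first $m-1$ coordinates leaves a direct sum of
three-term complexes. Hence $H_*(\mathcal G^\ell)\cong H_*(\mathcal G^0)$, and
the latter is $\HFK(Y,B,[F],-g)$ by Lemma \ref{lem:alex}. Filtering
$\mathcal G^\ell$ by $\sum v_i$ gives the spectral sequence. The last assertion
holds because the inclusion is a filtered chain map.
\end{proof}

\section{Spectral Sequence from Khovanov to Knot Floer Homology}\label{sec:kh}

\subsection{Khovanov complexes}
Let $T\subset D\times I$ be a tangle with equally many endpoints on the two
ends of the cylinder. Fix a projection to a vertical plane, with $\ell$
crossings. Let $T_v$, for $v\in\{0,1\}^\ell$, be its resolutions, with the
conventions of \cite{OS3}.

To a crossingless diagram assign the algebra $\Z_2[X_c]/(X_c^2)$, with one
variable for each component $c$. A saddle that merges $c$ and $c'$ induces the
quotient map that identifies $X_c$ with $X_{c'}$. The reverse saddle lifts an
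element through this quotient and multiplies it by $X_c+X_{c'}$.

For a link $L$ with a marked point, setting the variable of the marked circle
to zero gives spaces $\widetilde V(L_v)$. With the saddle maps they form the
reduced Khovanov complex of the mirror of $L$.

For the tangle, say that $T_v$ \emph{backtracks} if some arc has both endpoints
on the same end, and put $V(T_v)=0$ in that case. Otherwise, $V(T_v)$ is
obtained by setting the variables of all arcs to zero. The saddle maps between
non-backtracking resolutions make $\bigoplus_vV(T_v)$ a complex, with homology
$V(T)$. Khovanov's definition \cite{Kh}, in the form given in
\cite[Section 5.2]{GW1}, is
\[
\Kh_n(\overline K)=V(T^n),
\]
where $T^n$ is the $n$--cable of $K$ cut open at a point. Adding a vertical
strand beside a tangle visibly leaves its complex unchanged.

\subsection{The vertices of the cube}
Now let $T$ have $2g+1$ endpoints at each end. Glue the ends of $D\times I$ to
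obtain the closure $L\subset S^3$, with axis $\partial D$, and mark one point
of $L\cap D$. Let $Y=\DC(S^3,L)$. The preimage $F$ of $D$ has genus $g$ and
connected boundary $B$. Cutting $Y$ along it gives $W=\DC(D\times I,T)$.

Small balls around the crossings lift to solid tori
$N_i\subset Y\setminus F$, framed so that $Y_v=\DC(S^3,L_v)$
\cite[Section 2]{OS3}. We need one more fact from that paper.
\begin{itemize}
\item[(S4)] \cite[Propositions 6.1 and 6.2]{OS3}. For $v\in\{0,1\}^\ell$ there
are isomorphisms $\HF(Y_v)\cong\widetilde V(L_v)$ that carry the triangle maps
to the saddle maps. The lift of an arc from the marked circle to a circle $c$
is a loop that acts as multiplication by $X_c$.
\end{itemize}

\begin{lemma}\label{lem:back}
If $T_v$ backtracks, then $H_*(G_v)=0$.
\end{lemma}

\begin{proof}
A backtracking arc cuts a disk off the projection plane. Push this disk off the
plane, keeping the arc fixed. It lifts to a compressing disk for $F$, whose
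boundary covers an arc in $D$ between two branch points. This curve is
nonseparating: it meets once the lift of an arc from one of those points to a
third branch point. So $[F]$ contains a Seifert surface of genus $g-1$. Now
apply (K1) and Lemma \ref{lem:alex}.
\end{proof}

If $T_v$ does not backtrack, the $2g+1$ points of $L\cap D$ lie on distinct
circles of $L_v$. Let $X_1,\dots,X_{2g}$ be the variables of the unmarked ones,
and put $\omega=X_1\cdots X_{2g}$.

\begin{lemma}\label{lem:through}
If $T_v$ does not backtrack, then $H_*(G_v)\to\HF(Y_v)\cong\widetilde V(L_v)$
is injective, with image $\omega\widetilde V(L_v)$.
\end{lemma}

\begin{proof}
Let $T_v$ have $k$ closed components. Then $L_v$ is the closure of the trivial
braid together with a split $k$--component unlink. So $(Y_v,B)$ is the
connected sum of $g$ Borromean knots and an unknot in $\#^k(S^1\times S^2)$. By
(K2) and (K3),
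\[
\dim H_*(G_v)=2^k,\qquad \dim\HFK(Y_v,B)=2^{2g+k}=\dim\HF(Y_v).
\]
The second equality forces the spectral sequence of the Alexander filtration
to degenerate. Hence the homology of its lowest level $G_v$ injects.

By Lemma \ref{lem:support} and Section \ref{sec:action}, every loop in $F$ acts
as zero on $G_v$. Arcs in $D$ lift to loops in $F$, so (S4) shows that
$X_1,\dots,X_{2g}$ annihilate the image. Their common annihilator is
$\omega\widetilde V(L_v)$, which also has dimension $2^k$.
\end{proof}

\subsection{Proof of the spectral sequence}

\begin{theorem}\label{thm:A}
For a tangle $T$ with $2g+1$ endpoints at each end, there is a spectral
sequence with $E^2\cong V(T)$ that converges to $\HFK(Y,B,[F],-g)$.
\end{theorem}

\begin{proof}
Take the spectral sequence of Proposition \ref{prop:surgeries}. By (S4) and the
two lemmas, $(E^1,d^1)$ is the subcomplex $\bigoplus\omega\widetilde V(L_v)$ of
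the reduced Khovanov complex, the sum being over non-backtracking $v$. For such
$v$, multiplication by $\omega$ is an isomorphism
\[
V(T_v)=\widetilde V(L_v)/(X_1,\dots,X_{2g})\longrightarrow
\omega\widetilde V(L_v).
\]
A saddle map between two such resolutions is linear over $X_1,\dots,X_{2g}$,
and it induces the saddle map of the tangle on the quotients. These
isomorphisms therefore identify $\bigoplus_vV(T_v)$ with $(E^1,d^1)$.
\end{proof}

\section{Relationship to the Knot Floer Homology of $K$}\label{sec:limit}

Let $T=T^n$ if $n$ is odd. If $n$ is even, let $T$ be $T^n$ with a vertical
strand added. In both cases $V(T)=\Kh_n(\overline K)$, so Theorem
\ref{thm:main} follows from Theorem \ref{thm:A} and the next result.

\begin{theorem}\label{thm:B}
For this tangle, $\HFK(Y,B,[F],-g)\cong HF_n(K)$.
\end{theorem}

We begin with a convenient choice of knot diagram.

\begin{lemma}\label{lem:edges}
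Every knot in a closed, oriented $3$--manifold has a doubly pointed diagram
$\mathcal H=(\Sigma_0,\ba^\circ,\bb^\circ,p,q)$ in which the regions of $p$ and
$q$ meet along an $\alpha$--edge and along a $\beta$--edge.
\end{lemma}

\begin{proof}
Start with any diagram and attach a tube with feet next to $p$ and $q$. Add its
belt circle as a $\beta$--curve. Add its core, closed up by an arc missing the
$\alpha$--curves, as an $\alpha$--curve. This is a stabilization. It preserves
the knot, whose two defining arcs can still be drawn off the tube. There is now
a path $\tau$ from $p$ to $q$ that crosses the new $\beta$--curve once and meets
no other curve. Repeat with a second tube, exchanging the roles of $\alpha$ and
$\beta$. The closing arc can avoid $\tau$, since the complement of $\tau$ and
the $\beta$--curves is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $n=1$, then $g=0$ and $G=\CF(\DC(S^3,K))$. Assume from now on that
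$n\geq2$.

The cable $T^n$ consists of $n$ parallel strands in a knotted tube. The
complement of this tube in $D\times I$ is the exterior of $K$, and the side
walls of the tube and of $D\times I$ are meridional annuli. The tube is covered
by $P\times I$, where $P$ is the double cover of a disk branched at $n$ points.
Over the exterior the cover is unbranched, and a meridian has monodromy $n$
mod $2$.

Deleting disks around $p$ and $q$ from a doubly pointed diagram gives a
Heegaard splitting of the knot exterior, whose surface is bounded by two
meridians. We take these to be the cores of the two side walls, with $q$ on the
tube. Extending over $P\times I$ by $P\times\{\frac12\}$ produces a relative
diagram $(S,\ba^\circ,\bb^\circ)$ for $W$, as follows.

\smallskip
\noindent\textbf{Odd Case.}
The exterior of $K$ is covered by the exterior of $\widetilde K$. Take
$\mathcal H$ for $(\DC(S^3,K),\widetilde K)$ as in Lemma \ref{lem:edges}.
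Delete a disk at $p$, and replace a disk at $q$ by $P$, which has genus
$(n-1)/2\geq1$.

\smallskip
\noindent\textbf{Even Case.}
The exterior of $K$ is covered by two copies of itself. Take two copies of a
diagram $\mathcal H$ for $(S^3,K)$ as in Lemma \ref{lem:edges}, with disks at
$p$ and $q$ deleted. Join the two circles at $q$ by the connected surface $P$.
Attach a pair of pants to the two circles at $p$; it covers the collar of
$\partial D$ that contains the extra strand.

\smallskip
In both cases, call the region containing $\partial S$ \emph{outer} and the
region containing $P$ \emph{inner}. No nonzero periodic domain on $S$ vanishes
on the outer region. Indeed, such a domain would restrict to a periodic domain
on each copy of $\mathcal H$, and $\mathcal H$ presents a rational homology
sphere.

\smallskip
\noindent\textbf{The bigon.}
Choose an embedded arc $\sigma$ across the inner region, from an
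$\alpha$--edge shared with the outer region to a $\beta$--edge shared with it,
such that some simple closed curve $C\subset P$ crosses $\sigma$ exactly once.
For odd $n$, run $\sigma$ over a handle of $P$. For even $n$, run it through
$P$ from one copy of $\mathcal H$ to the other, and take $C$ parallel to a
component of $\partial P$.

Push the two edges toward each other along $\sigma$ until the fingers overlap
in a small bigon $\Delta$. Label its corners so that $\Delta$ runs from $r_+$
to $r_-$. At either corner, the two quadrants adjacent to $\Delta$ lie inside
the fingers, and so belong to the outer region. The two quadrants opposite to
$\Delta$ are joined by $C$, so they lie in a single region, which we still call
inner.

Complete this relative diagram to an adapted diagram, moving only
$\alpha_1,\dots,\alpha_{2g}$ to expose them. The isotopy along $\sigma$ created
no periodic domains, so the result is admissible by Lemma \ref{lem:support}.
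By Lemma \ref{lem:alex} it remains to compute $H_*(G)$. By Lemma
\ref{lem:support} and Section \ref{sec:local}, we may do this in the relative
diagram, counting the domains that vanish on the outer region.

Write $G=G_0\oplus G_+\oplus G_-$, according to whether a generator contains
neither corner of $\Delta$, contains $r_+$, or contains $r_-$. Let $\phi\geq0$
be a domain from $\x$ to $\y$ that vanishes on the outer region, with
multiplicity $\delta$ on $\Delta$ and $m$ on the inner region. The corner
conditions at $r_+$ and $r_-$ read
\[
\delta+m=[r_+\in\x]-[r_+\in\y]=[r_-\in\y]-[r_-\in\x],
\]
where a bracket is $1$ if its statement holds and $0$ if not. Only two cases
can occur:
\begin{itemize}
\item $\delta=m=0$, and $\x,\y$ lie in the same summand;
\item $\delta+m=1$, with $\x\in G_+$ and $\y\in G_-$.
\end{itemize}
As a complex, then, $G$ is the direct sum of $G_0$ and the cone of a chain map
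$u\colon G_+\to G_-$.

Identify $G_+$ with $G_-$ by exchanging $r_+$ and $r_-$. The bigon contributes
the identity to $u$, so $u=1+\nu$, where $\nu$ counts domains with positive
multiplicity somewhere outside $\Delta$. If $\nu$ were not nilpotent, such
domains $\phi_1,\dots,\phi_s$ would form a cycle of generators. Then
$\sum(\phi_i-\Delta)$ would be a nonzero periodic domain, which is impossible.
So $u$ is an isomorphism and its cone is acyclic.

The generators of $G_0$ are those of $\mathcal H$, or of its two copies. Its
differential counts exactly the domains that avoid the regions of $p$ and $q$.
By Section \ref{sec:local},
\[
G_0\cong
\begin{cases}
\CFK(\DC(S^3,K),\widetilde K)& n\text{ odd},\\
\CFK(S^3,K)\otimes\CFK(S^3,K)& n\text{ even}.
\end{cases}
\]
Exchanging $p$ and $q$ reverses the knot and leaves its complex unchanged. So
in the even case (K2) gives $H_*(G_0)\cong\HFK(S^3,K\#K^r)$.
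\end{proof}

\subsection{Gradings}
The isomorphism just constructed matches generators, so the grading shifts of
\cite[Section 6.1]{GW1} can be read off from it. We use Lipshitz's formula
$\mu=\widehat\chi+n_\x+n_\y$ \cite{Li} and the equality $\chi(P)=2-n$.

For odd $n$, replacing the disk at $q$ by $P$ changes the index of a domain
with $n_p=0$ and $n_q=m$ by $-(n-1)m$. The relative Maslov grading of $G_0$ is
therefore $M-(n-1)A$, where $M$ and $A$ are the gradings for $\widetilde K$.
For $n=2$ the surface $P$ is an annulus, and the two copies of $\mathcal H$
form the usual diagram for $K\#K^r$. For larger even $n$, the index of a domain
with multiplicity $m$ on $P$ differs from its index in that diagram by
$-(n-2)m$.

\end{document}
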